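\documentclass[12pt]{amsart}
\usepackage{enumerate, amssymb}
\usepackage[colorlinks, bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Local isometries on uniform algebras]{Local and $2$-local isometries on separable uniform algebras are surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 46B04; 46J10; 47B49 secondary: 46J15; 47B33; 54E52}
\keywords{local isometries; $2$-local isometries; weak-$2$-local isometries; algebraic reflexivity; uniform algebras; Baire category}

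\begin{abstract}
We prove that every local isometry and every 2-local isometry on a separable uniform algebra is a surjective linear isometry. In fact, every set of surjective linear isometries of such an algebra is algebraically reflexive. The proof rests on a category principle for general Banach spaces. This principle also gives the surjectivity of maps which are 2-local with respect to non-linear isometries, and it applies to the automorphisms of Fourier algebras.

Two examples show that the result is sharp. For each $n$ there is a uniform algebra on a first countable compact space with an $n$-local automorphism which is not an $(n+1)$-local isometry. Thus a problem posed by Hatori, Miura, Oka and Takagi in 2007 has a positive answer for separable algebras and a negative answer in general. There is also a separable uniform algebra with a weak-2-local automorphism of rank one.
\end{abstract}

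\maketitle

\section{Introduction}

Given a Banach space $E$, we write $\Iso(E)$ for the group of its surjective linear isometries. Let $\cS$ be a set of bounded linear operators on $E$. A linear map $T:E\to E$ is a \emph{local $\cS$-map} if for each $x\in E$ there is $\theta\in\cS$ with $Tx=\theta x$, and $\cS$ is \emph{algebraically reflexive} if it contains all local $\cS$-maps. For $n\geq 2$, a mapping $\Delta:E\to E$, not assumed to be linear, is an \emph{$n$-local $\cS$-map} if on any $n$ points of $E$ it agrees with some member of $\cS$; the case $n=2$ goes back to \v{S}emrl \cite{Semrl}. By a $1$-local map we mean a local one. Finally, $\Delta$ is a \emph{weak-2-local $\cS$-map} if for all $x,y\in E$ and $\phi\in E^*$ there is $\theta\in\cS$ with $\phi(\Delta x)=\phi(\theta x)$ and $\phi(\Delta y)=\phi(\theta y)$. We speak of local, $n$-local and weak-2-local \emph{isometries} when $\cS=\Iso(E)$, and of \emph{automorphisms} when $\cS$ is the automorphism group of a Banach algebra.\smallskip

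One asks first whether such maps are linear, and then whether they are surjective. We are concerned with \emph{uniform algebras}, that is, closed subalgebras of $C(X)$, with $X$ compact Hausdorff, which contain the constants and separate the points. Here the first question was settled by L. Li, A.M. Peralta, L. Wang and Y.-S. Wang \cite{LPWW}. They deduced from a spherical version of the Kowalski--S{\l}odkowski theorem that all weak-2-local isometries are linear.\smallskip

To our knowledge, the second question has only been answered for particular algebras. L. Moln\'ar and B. Zalar \cite{MZ} proved that $\Iso(C(X))$ is algebraically reflexive when $X$ is first countable (see \cite{Gyory} for 2-local isometries). F. Cabello S\'anchez and L. Moln\'ar \cite[Theorems 5 and 6]{CM} showed that a local isometry of a uniform algebra is a unimodular multiple of an endomorphism, and that it is surjective in the case of the disc algebra. Further function spaces are studied by K. Jarosz and T.S.S.R.K. Rao in \cite{JR}. O. Hatori, T. Miura, H. Oka and H. Takagi \cite{HMOT} obtained surjectivity for the algebras $A(K)$ of certain compact sets $K$ in $\C$ and in $\C^2$, and they showed that it can fail for $C(X)$ when $X$ is arbitrary. For related work on C$^*$-algebras see \cite{Mori} and the recent preprint \cite{Rig}. The following problem was raised in \cite[Problem 3.13]{HMOT}.

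\begin{problem}\label{pr n-local}
On a uniform algebra, must a 2-local isometry (or automorphism) be 3-local? More generally, must an $n$-local isometry be $(n+1)$-local?
\end{problem}

The theorem of \cite{LPWW} is presented there as a positive answer to this problem too. What it provides is linearity, and we shall see that linearity is not enough.\smallskip

The main result of this paper (Theorem \ref{t main}) answers the surjectivity question for all separable algebras at once: \emph{every local isometry and every 2-local isometry on a separable uniform algebra is a surjective linear isometry.} No condition is imposed on the maximal ideal space, on the number of generators or on the size of the automorphism group. The same conclusion holds with any subset of $\Iso(A)$ in place of $\Iso(A)$, and a bounded operator only needs to be tested on a non-meagre set of functions. In Theorem \ref{t nonlinear} we also allow the interpolating isometries to be non-linear. That question originates with Moln\'ar \cite{Molnar}, and it was answered for $C(X)$, with $X$ first countable, by S. Oi \cite{Oi} and M. Mori \cite{Mori}.\smallskip

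The proof is short, and it makes no attempt to invert the given map. The local maximum values of $|f|$ on the Shilov boundary form a countable set, which is unchanged when a surjective isometry is applied to $f$. By Baire's theorem, a coincidence between such a value for $f$ and one for $Tf$ persists under small perturbations of a typical $f$. It can therefore be differentiated. This shows that $T$ equals the isometry which interpolates it at that single function $f$. In Section \ref{sec:2} we carry out this argument in a general Banach space, and in Section \ref{sec:3} we apply it.\smallskip

The last two sections show that neither hypothesis can be relaxed. In Theorem \ref{t hierarchy} we construct, for each $n\geq1$, an $n$-local automorphism which is not an $(n+1)$-local isometry. Together with the main theorem, this solves Problem \ref{pr n-local}. The example lives on a first countable space, so the hypothesis of Moln\'ar and Zalar cannot replace separability. In Theorem \ref{t weak} we show that the weak-2-local isometries of \cite{LPWW} need be neither injective nor surjective, even on a separable uniform algebra.\smallskip

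Throughout, $\T$ is the unit circle, $\sigma(f)$ is the spectrum of $f$, and $\delta_s$ is evaluation at the point $s$. A set is \emph{residual} if its complement is meagre.

\section{A category principle for local maps}\label{sec:2}

In this section $E$ is a real or complex Banach space, and $K$ is a non-empty bounded subset of $E^*$. We equip $K$ with the weak$^*$ topology and \emph{assume that it is second countable}, as is always the case when $E$ is separable. Let $\Gamma(K)$ be the group of all bounded linear bijections $\theta:E\to E$ such that $\{\phi\circ\theta:\phi\in K\}=K$. For every $\theta\in\Gamma(K)$, the map $\phi\mapsto\phi\circ\theta$ is a homeomorphism of $K$.\smallskip

We call $\phi\in K$ a \emph{local maximizer} of $x\in E$ if $\Rea\psi(x)\leq\Rea\phi(x)$ for all $\psi$ in some neighbourhood of $\phi$ in $K$. The next proposition is our main tool.

\begin{proposition}\label{p category}
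Let $T:E\to E$ be a bounded linear operator. There is a residual set $R_T\subseteq E$ with the following property. If $x\in R_T$ and $\theta\in\Gamma(K)$ satisfy $Tx=\theta x$, then
$$\phi\circ\theta^{-1}\circ T=\phi\quad\hbox{for every local maximizer $\phi$ of $x$.}$$
\end{proposition}

\begin{proof}
Let $\mathcal B$ be a countable base of $K$ consisting of non-empty sets. For $U\in\mathcal B$ put
$$q_U(y)=\sup_{\psi\in U}\Rea\psi(y)\qquad(y\in E).$$
Each $q_U$ is sublinear and continuous, so the sets
$$Z_{U,V}=\{y\in E: q_U(y)=q_V(Ty)\}\qquad(U,V\in\mathcal B)$$
are closed. The boundary of a closed set is nowhere dense. Hence the set $R_T$ of those points which lie on the boundary of no $Z_{U,V}$ is residual.\smallskip

Let $x$, $\theta$ and $\phi$ be as in the statement, and put $\phi'=\phi\circ\theta^{-1}$. The homeomorphism $\psi\mapsto\psi\circ\theta^{-1}$ of $K$ satisfies $(\psi\circ\theta^{-1})(Tx)=\psi(x)$. Therefore $\phi'$ is a local maximizer of $Tx$, and we can choose $V\in\mathcal B$ with
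$$\phi'\in V,\qquad q_V(Tx)=\Rea\phi'(Tx)=\Rea\phi(x).$$
Fix $y\in E$ and $\varepsilon>0$. Any sufficiently small $U\in\mathcal B$ containing $\phi$ satisfies
$$q_U(x)=\Rea\phi(x),\qquad q_U(y)\leq\Rea\phi(y)+\varepsilon.$$
For such a $U$ we have $x\in Z_{U,V}$. Since $x\in R_T$, it is an interior point of this set. Thus, for small $t>0$,
\begin{align*}
\Rea\phi(x)+t\Rea\phi'(Ty)&=\Rea\phi'(T(x+ty))\leq q_V(T(x+ty))\\
&=q_U(x+ty)\leq\Rea\phi(x)+t\,(\Rea\phi(y)+\varepsilon).
\end{align*}
It follows that $\Rea\phi'(Ty)\leq\Rea\phi(y)$ for all $y\in E$. Replacing $y$ with its unimodular multiples, we get $\phi'\circ T=\phi$.
\end{proof}

When there are enough local maximizers, a single vector determines the operator.

\begin{theorem}\label{t criterion}
Suppose that, for all $x$ in a residual set $R\subseteq E$, the local maximizers of $x$ separate the points of $E$. Let $\cS$ be any subset of $\Gamma(K)$. Then the following statements hold:
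\begin{enumerate}[$(a)$]
\item If $T:E\to E$ is bounded and linear, and the set of all $x$ such that $Tx=\theta x$ for some $\theta\in\cS$ is not meagre, then $T\in\cS$;
\item For all $x$ in a residual set, the identity is the only member of $\Gamma(K)$ which fixes $x$;
\item Every 2-local $\cS$-map belongs to $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ There are $x\in R\cap R_T$ and $\theta\in\cS$ with $Tx=\theta x$. By Proposition \ref{p category}, every local maximizer of $x$ vanishes on the range of $\theta^{-1}T-I$. Hence $T=\theta$.\smallskip

$(b)$ Take $T=I$. The same argument shows that if $x\in R\cap R_I$, $\theta\in\Gamma(K)$ and $\theta x=x$, then $\theta=I$.\smallskip

$(c)$ Let $\Delta$ be a 2-local $\cS$-map. Fix a vector $x$ as in $(b)$, and $\theta\in\cS$ with $\Delta x=\theta x$. Given $y\in E$, choose $\theta'\in\cS$ agreeing with $\Delta$ at $x$ and $y$. Then $\theta^{-1}\theta'$ fixes $x$, so $\theta'=\theta$ and $\Delta y=\theta y$.
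\end{proof}

The passage from $(b)$ to $(c)$ is the familiar argument with a separating vector (compare \cite{Larson}).

\begin{remark}
If $E$ is separable and $K$ is the weak$^*$ closure of the extreme points of the dual ball, then $\Iso(E)\subseteq\Gamma(K)$. So Theorem \ref{t criterion} is a criterion for the reflexivity of the isometry group of an arbitrary separable Banach space. Some hypothesis is needed. For $E=\ell_2$ each non-zero vector has only one local maximizer, and the unilateral shift is a non-surjective $n$-local isometry for every $n$.
\end{remark}

\section{Local and 2-local isometries on separable uniform algebras}\label{sec:3}

Let $X$ be a non-empty, second countable, locally compact Hausdorff space. Let $A$ be a linear subspace of $C_0(X)$ which is a complex Banach space under a norm $\|.\|\geq\|.\|_\infty$. We shall say that $A$ is a \emph{peaking space} on $X$ if the next two conditions hold.
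\begin{enumerate}
\item[(S)] As functionals on $A$, we have $\delta_s\neq0$ and $\delta_s\notin\T\delta_t$ whenever $s,t\in X$ and $t\ne s$.
\item[(P)] There is $C>0$ such that for every non-empty open set $U\subseteq X$ we can find $k\in A$ with $\|k\|\leq C$, $\|k\|_\infty=1$ and $|k|\leq\frac12$ on $X\setminus U$.
\end{enumerate}

For such a space we put $K_X=\{\zeta\delta_s:\zeta\in\T,\ s\in X\}\subseteq A^*$. By (S), the map $(\zeta,s)\mapsto\zeta\delta_s$ extends to a continuous injection on the one-point compactification of $\T\times X$, sending infinity to $0$. Consequently $K_X\cup\{0\}$ is weak$^*$ compact and $K_X$ is homeomorphic to $\T\times X$. In particular $K_X$ is second countable, and
\begin{equation}\label{eq maximizer}
\begin{gathered}
\hbox{if $|f|$ has a local maximum at $s$ and $\zeta\in\T$ satisfies $\zeta f(s)=|f(s)|$,}\\
\hbox{then $\zeta\delta_s$ is a local maximizer of $f$.}
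\end{gathered}
\end{equation}

It is classical that a typical continuous function on an interval has a dense set of local maxima (see \cite{Bruckner}). Condition (P) is all that is needed for this.

\begin{lemma}\label{l dense maxima}
Let $A$ be a peaking space on $X$. For all $f$ in a residual subset of $A$, the points at which $|f|$ has a local maximum are dense in $X$.
\end{lemma}

\begin{proof}
Let $W\subseteq X$ be open and non-empty. Denote by $O_W$ the set of those $f\in A$ for which there is a non-empty open set $U$, with compact closure contained in $W$, such that
$$\max_{\overline U}|f|>\sup_{\partial U}|f|.$$
Here the supremum over the empty set is $0$. The set $O_W$ is open, and if $f\in O_W$ then $|f|$ has a local maximum at a point of $W$. Since $X$ has a countable base, it suffices to prove that $O_W$ is dense.\smallskip

Fix $f\in A$, $\varepsilon>0$ and $s_0\in W$. Choose an open set $U\ni s_0$, with compact closure in $W$, such that $|f-f(s_0)|\leq\varepsilon/8$ on $\overline U$. Let $k$ be given by (P). Its modulus attains the value $1$ at some $s_1\in U$, and we may assume $k(s_1)=1$. Take $\alpha\in\T$ with $f(s_0)=\alpha|f(s_0)|$, and put $g=f+\varepsilon\alpha k$. Then
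$$|g(s_1)|\geq|f(s_0)|+\tfrac78\varepsilon,\qquad\hbox{while}\qquad|g|\leq|f(s_0)|+\tfrac58\varepsilon\ \hbox{ on }\partial U.$$
Hence $g\in O_W$, and $\|g-f\|\leq C\varepsilon$.
\end{proof}

\begin{proposition}\label{p peaking}
Let $A$ be a peaking space on $X$, and let $\cS\subseteq\Gamma(K_X)$. Then statements $(a)$, $(b)$ and $(c)$ of Theorem \ref{t criterion} hold, and $\cS$ is algebraically reflexive.
\end{proposition}

\begin{proof}
The evaluations at a dense set of points separate the elements of $A$. So the hypothesis of Theorem \ref{t criterion} follows from Lemma \ref{l dense maxima} and \eqref{eq maximizer}. The members of $\Gamma(K_X)$ preserve $\|.\|_\infty$, and hence so does every local $\cS$-map $T$. Thus $T$ has closed graph, and $(a)$ applies to it.
\end{proof}

For the supremum norm, the set $K_X$ is determined by the geometry of $A$.

\begin{lemma}\label{l invariant}
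Let $A$ be a peaking space on $X$ whose norm is $\|.\|_\infty$. Then $K_X$ consists of the non-zero points in the weak$^*$ closure of the extreme points of the unit ball of $A^*$. In particular, $\Iso(A)\subseteq\Gamma(K_X)$.
\end{lemma}

\begin{proof}
By the Arens--Kelley theorem, every extreme point of the dual ball of a non-zero subspace of $C_0(X)$ has the form $\zeta\delta_s$. So the closure in question is contained in the compact set $K_X\cup\{0\}$. Conversely, let $U$ and $k$ be as in (P). By the Krein--Milman theorem, $k$ attains its norm at an extreme point $\zeta\delta_s$, and then $s\in U$. Thus $\T\delta_s$ consists of extreme points for a dense set of points $s$, and the closure contains $K_X$.
\end{proof}

We can now prove our main result. Recall that the \emph{Shilov boundary} of a non-zero semisimple commutative Banach algebra is the smallest closed subset of its character space on which every Gelfand transform attains its maximum modulus (see \cite[\S 3.3]{Kaniuth}).

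\begin{theorem}\label{t main}
Let $A$ be a separable uniform algebra or, more generally, a non-zero separable closed subalgebra of some $C_0(L)$. Let $\cS$ be any subset of $\Iso(A)$. Then every local $\cS$-map and every 2-local $\cS$-map belongs to $\cS$. So does every bounded linear operator $T$ on $A$ for which the set
$$\{f\in A: Tf=\theta f\hbox{ for some }\theta\in\cS\}$$
is not meagre.
\end{theorem}

\begin{proof}
Let $X$ be the Shilov boundary of $A$. It is locally compact, and it is second countable because $A$ is separable. The norm of $A$ is the spectral radius, so the Gelfand transform identifies $A$ isometrically with a subalgebra of $C_0(X)$.\smallskip

Characters are non-zero. If $\delta_s=\zeta\delta_t$ with $\zeta\in\T$, then evaluating at $f^2$, where $f(t)\neq0$, gives $\zeta^2=\zeta$, and so $s=t$. This proves (S). If $U\subseteq X$ is open and non-empty, the minimality of $X$ provides $k\in A$ with $\sup_{X\setminus U}|k|<\|k\|=1$. A high power of $k$ then satisfies (P) with $C=1$. Hence $A$ is a peaking space on $X$, and the theorem follows from Lemma \ref{l invariant} and Proposition \ref{p peaking}.
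\end{proof}

The automorphisms of a uniform algebra preserve the spectral radius, so they form a subset of $\Iso(A)$.

\begin{corollary}\label{c separable}
On a separable uniform algebra, every local or 2-local isometry is a surjective linear isometry, and every local or 2-local automorphism is an automorphism. In particular, Problem \ref{pr n-local} has a positive answer for these algebras.$\hfill\Box$
\end{corollary}

The corollary covers every uniform algebra on a compact metric space, for instance $P(K)$, $R(K)$ and $A(K)$ for all compact sets $K\subseteq\C^n$. Its analogue for maps between two algebras follows by composing with the inverse of one of the interpolating maps.\smallskip

We turn to non-linear isometries, for which we need two known results. The first is Oi's extension of the spherical Kowalski--S{\l}odkowski theorem of \cite{LPWW}. The second is a consequence of the description of real-linear isometries due to Ellis and Miura.

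\begin{theorem}\label{t Oi}{\rm(\cite{Oi})}
Let $A$ be a unital complex Banach algebra, and let $F:A\to\C$ satisfy $F(0)=0$ and $F(x)-F(y)\in\T\,\sigma(x-y)$ for all $x,y\in A$. Then $F$ is complex linear or conjugate linear.$\hfill\Box$
\end{theorem}

\begin{theorem}\label{t Miura}{\rm(\cite{Ellis,Miura})}
Let $\theta$ be a surjective real-linear isometry of a uniform algebra $A$. There is a homeomorphism $h$ of the Choquet boundary of $A$ such that $|\theta f|=|f\circ h|$ on that boundary, for all $f\in A$.$\hfill\Box$
\end{theorem}

\begin{theorem}\label{t nonlinear}
Let $A$ be a separable uniform algebra, and let $\Delta:A\to A$ be a mapping which agrees on any two points with some surjective, not necessarily linear, isometry of $A$. Then $\Delta$ is a surjective real-affine isometry.
\end{theorem}

\begin{proof}
We may assume $\Delta(0)=0$. Let $X$ be the Shilov boundary, and let $G$ be the group of surjective real-linear isometries of $A$. By the Mazur--Ulam theorem,
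\begin{equation}\label{eq differences}
\Delta f-\Delta g\in\{\theta(f-g):\theta\in G\}\qquad(f,g\in A).
\end{equation}
The Choquet boundary is dense in the compact space $X$. Hence Theorem \ref{t Miura} gives $(\theta f)(s)\in\T f(X)\subseteq\T\,\sigma(f)$ for all $\theta\in G$, $f\in A$ and $s\in X$. By Theorem \ref{t Oi}, each $\delta_s\circ\Delta$ is complex linear or conjugate linear. In particular, $\Delta$ is a real-linear isometry.\smallskip

Regard $A$ as a real Banach space, and let $K=\{\Rea\phi:\phi\in K_X\}$. The map $\phi\mapsto\Rea\phi$ is an isometric weak$^*$ homeomorphism from $A^*$ onto the real dual, so Lemma \ref{l invariant} shows that $G\subseteq\Gamma(K)$. Let $R_\Delta$ be given by Proposition \ref{p category}. By Lemma \ref{l dense maxima} there is $f\in R_\Delta$ such that $|f|$ has a dense set of local maxima. Choose $\theta\in G$ with $\Delta f=\theta f$, and put $S=\theta^{-1}\Delta$. The map $S$ also satisfies \eqref{eq differences}, so each $\delta_s\circ S$ is complex linear or conjugate linear.\smallskip

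Let $s$ and $\zeta$ be as in \eqref{eq maximizer}. By Proposition \ref{p category},
$$\Rea\big(\zeta\,(Sg)(s)\big)=\Rea\big(\zeta\, g(s)\big)\qquad(g\in A).$$
Therefore either $\zeta\,(Sg)(s)=\zeta g(s)$ for all $g$, or $\zeta\,(Sg)(s)=\overline{\zeta g(s)}$ for all $g$. In both cases $(S^2g)(s)=g(s)$. These points $s$ are dense, so $S^2=I$, and $\Delta=\theta S$ is surjective.
\end{proof}

Proposition \ref{p peaking} does not require the norm to be the supremum norm.

\begin{corollary}\label{c Fourier}
Let $A$ be a non-zero semisimple commutative Banach algebra whose Shilov boundary $X$ is second countable, and suppose that {\rm(P)} holds on $X$. Then every local or 2-local automorphism of $A$ is an automorphism. This applies to the Fourier algebra $A(G)$ of every second countable locally compact group $G$, and hence to $L^1(G)$ when $G$ is also abelian.
\end{corollary}

\begin{proof}
Condition (S) is checked as in Theorem \ref{t main}. An automorphism of $A$ is bounded, and it induces a homeomorphism of the character space which preserves $X$. So it belongs to $\Gamma(K_X)$, and Proposition \ref{p peaking} applies. The character space of $A(G)$ is $G$, and every non-empty open set supports a function $k\in A(G)$ with $\|k\|=\|k\|_\infty=1$ (see \cite{Eymard}). Thus $X=G$ and (P) holds. For abelian $G$ we have $L^1(G)\cong A(\widehat G)$.
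\end{proof}

\begin{remark}
We do not know whether (P) can be dropped from Corollary \ref{c Fourier} when $A$ is separable. Our method does not decide this, since the conclusion of Lemma \ref{l dense maxima} fails for algebras such as $C^1[0,1]$.
\end{remark}

\section{An $n$-local automorphism which is not an $(n+1)$-local isometry}\label{sec:4}

Non-surjective local isometries on non-separable spaces are usually obtained by shifting a sequence of coordinates, as in $c_0(I)$ with $I$ uncountable (see \cite[Section 3]{Mori}). Those maps are $n$-local for all $n$. To tell $n$ from $n+1$, we combine the shift with a classical fact from several complex variables.\smallskip

Let $\mathbb B$ be the open unit ball of $\C^{n+1}$, and let $\Sigma$ be its boundary. The ball algebra $A(\mathbb B)$ consists of the continuous functions on $\overline{\mathbb B}$ which are holomorphic in $\mathbb B$.

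\begin{lemma}\label{l ball}
For any $f_1,\ldots,f_n\in A(\mathbb B)$, the set
$$Z=\{p\in\Sigma: f_j(p)=f_j(0)\hbox{ for }j=1,\ldots,n\}$$
is uncountable.
\end{lemma}

\begin{proof}
We use standard properties of analytic sets (see \cite{Chirka}). The equations $f_j=f_j(0)$ define an analytic subset of $\mathbb B$, and an irreducible component $V$ of it through $0$ has positive dimension. Hence $V$ is not compact, and $\overline V\setminus V$ is a non-empty subset of $Z$. By the maximum principle on $V$,
\begin{equation}\label{eq hull}
|P(0)|\leq\max_Z|P|\quad\hbox{for every polynomial $P$ on $\C^{n+1}$.}
\end{equation}
Suppose that $Z$ is countable. Then some linear functional $\ell$ has no zero on $Z$. The countable compact set $\ell(Z)\cup\{0\}$ has connected complement in $\C$. Runge's theorem gives a polynomial $Q$ with $|Q(0)|>\frac12>\max_{\ell(Z)}|Q|$, and $P=Q\circ\ell$ contradicts \eqref{eq hull}.
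\end{proof}

\begin{theorem}\label{t hierarchy}
For every $n\geq1$ there are a uniform algebra $A$ on a first countable compact space and a unital endomorphism $T$ of $A$ which is an $n$-local automorphism but not an $(n+1)$-local isometry. In particular, $T$ is not surjective, and Problem \ref{pr n-local} has a negative answer.
\end{theorem}

\begin{proof}
Let $X=\Sigma\times\{0,1\}$ be the Alexandroff duplicate of $\Sigma$. The points $(p,1)$ are isolated, and the basic neighbourhoods of $(p,0)$ are the sets $(U\times\{0,1\})\setminus\{(p,1)\}$, with $U$ an open neighbourhood of $p$. This space is compact, Hausdorff and first countable. Write $c_0(\Sigma)$ for the space of functions $g:\Sigma\to\C$ such that $\{|g|>\varepsilon\}$ is finite for each $\varepsilon>0$. Let $A$ consist of the functions $F$ on $X$ of the form
$$F(p,0)=f(p),\qquad F(p,1)=f(p)+g(p),$$
with $f\in A(\mathbb B)$ and $g\in c_0(\Sigma)$. These functions are continuous. The pair $(f,g)$ is determined by $F$, with $\|f\|_\infty\leq\|F\|_\infty$ and $\|g\|_\infty\leq2\|F\|_\infty$. It follows that $A$ is a uniform algebra on $X$.\smallskip

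Call an injection $h$ from a subset of $\Sigma$ into $\Sigma$ \emph{small} if, for each $\varepsilon>0$, the inequality $|h(p)-p|>\varepsilon$ holds for only finitely many $p$. Inverses and compositions of small injections are small. If $h$ is small and $F\in A$, then
\begin{equation}\label{eq small}
p\mapsto F(h(p),1)-f(p)=f(h(p))-f(p)+g(h(p))
\end{equation}
vanishes at infinity on the domain of $h$, regarded as a discrete set, because $f$ is uniformly continuous. Hence every small bijection $h:\Sigma\to\Sigma$ defines an automorphism $\theta_h$ of $A$ by
$$(\theta_hF)(p,0)=F(p,0),\qquad(\theta_hF)(p,1)=F(h(p),1).$$

Fix a convergent sequence $p_0,p_1,\ldots$ of distinct points of $\Sigma$. Let $\tau:\Sigma\setminus\{p_0\}\to\Sigma$ be the small bijection which sends $p_{k+1}$ to $p_k$ for $k\geq0$ and fixes all other points. Define
\begin{gather*}
(TF)(p,0)=F(p,0),\qquad(TF)(p_0,1)=f(0),\\
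(TF)(p,1)=F(\tau(p),1)\quad(p\neq p_0).
\end{gather*}
By \eqref{eq small} we have $TF\in A$, and $T$ is clearly a unital endomorphism.\smallskip

We show that $T$ is an $n$-local automorphism. Let $F_1,\ldots,F_n\in A$ correspond to the pairs $(f_j,g_j)$, and let $Z$ be as in Lemma \ref{l ball}. Each $g_j$ vanishes outside a countable set. So there is a convergent sequence $q_0,q_1,\ldots$ of distinct points of $Z$ at which all the $g_j$ vanish. Thus
\begin{equation}\label{eq qk}
F_j(q_k,1)=f_j(0)\qquad(1\leq j\leq n,\ k\geq0).
\end{equation}
Let $\rho:\Sigma\to\Sigma\setminus\{q_0\}$ be the small bijection which sends $q_k$ to $q_{k+1}$ for $k\geq0$ and fixes all other points. By \eqref{eq qk}, $F_j(\rho(p),1)=F_j(p,1)$ for all $p$ and $j$. Define a small bijection $h$ of $\Sigma$ by $h(p_0)=q_0$ and $h=\rho\circ\tau$ on $\Sigma\setminus\{p_0\}$. Then $\theta_hF_j=TF_j$ for $j=1,\ldots,n$.\smallskip

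Finally, let $F_1,\ldots,F_{n+1}$ correspond to the pairs $(z_j,0)$, where the $z_j$ are the coordinate functions. Put $x_0=(p_0,1)$. Then $\sum_j|F_j|^2=1$ on $X$, whereas $(TF_j)(x_0)=0$ for all $j$. The characteristic function of $\{x_0\}$ lies in $A$, so the argument in Lemma \ref{l invariant} shows that $\delta_{x_0}$ is an extreme point of the dual ball. For every $\theta\in\Iso(A)$, the functional $\delta_{x_0}\circ\theta$ is again extreme, and hence equals $\zeta\delta_s$ for some $\zeta\in\T$ and $s\in X$. Consequently $\sum_j|(\theta F_j)(x_0)|^2=1$, and $\theta$ cannot agree with $T$ at $F_1,\ldots,F_{n+1}$. Since $T$ is a linear isometry, this also shows that it is not surjective.
\end{proof}

\section{A weak-2-local automorphism of rank one}\label{sec:5}

Let $H=\ell_2$, with orthonormal basis $(e_k)$ and inner product linear in the first variable. Let $Q$ be the closed unit ball of $H$ with the weak topology, which is compact and metrizable. In this section $A$ is the closure in $C(Q)$ of the polynomials in the coordinates $z_k=\langle\,\cdot\,,e_k\rangle$. It is a separable uniform algebra.

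\begin{theorem}\label{t weak}
For any $f_1,\ldots,f_m\in A$ and $\mu_1,\ldots,\mu_m\in A^*$ there is an automorphism $\theta$ of $A$ such that
$$\mu_j(\theta f_j)=\mu_j\big(f_j(0)1\big)\qquad(j=1,\ldots,m).$$
In particular, the rank-one map $f\mapsto f(0)1$ is a weak-2-local automorphism, and hence a weak-2-local isometry, of $A$.
\end{theorem}

We first set up some notation. For each $v\in H$, the function $\langle\,\cdot\,,v\rangle$ belongs to $A$ and has norm $\|v\|$. If $W$ is a contraction on $H$, then $z_k\circ W=\langle\,\cdot\,,W^*e_k\rangle$. So $C_Wf=f\circ W$ defines a contractive endomorphism of $A$. It is an automorphism when $W$ is unitary, and $C_0f=f(0)1$. Fix the $f_j$ and $\mu_j$, and put
$$\Phi(W)=\big(\mu_1(C_Wf_1),\ldots,\mu_m(C_Wf_m)\big)\in\C^m.$$
We are looking for a unitary $U$ with $\Phi(U)=\Phi(0)$. The following two properties are evident when the $f_j$ are polynomials, and they follow in general because $\|C_W\|\leq1$.
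\begin{enumerate}[$(1)$]
\item If $w\mapsto W(w)$ is a complex-affine family of contractions, indexed by the closed unit ball of $\C^{m+1}$, then the components of $w\mapsto\Phi(W(w))$ belong to the ball algebra.
\item If $W_k$ and $W$ are contractions and $W_k^*\to W^*$ strongly, then $\Phi(W_k)\to\Phi(W)$.
\end{enumerate}

Given contractions $W$ and $W'$, we say that $W'$ \emph{extends} $W$ if $W'y=Wy$ whenever $\|Wy\|=\|y\|$. This relation is transitive, and it passes to adjoints. To see the latter, recall that $\|Wy\|=\|y\|$ if and only if $W^*Wy=y$. If $\|W^*v\|=\|v\|$, then $y=W^*v$ satisfies $Wy=v$ and $\|y\|=\|v\|$. Hence $W'y=v$, and so $(W')^*v=y=W^*v$.

\begin{lemma}\label{l step}
Let $W$ be a contraction of finite rank, and let $e\in H$. There is a contraction $W'$ of finite rank which extends $W$ and satisfies $\Phi(W')=\Phi(W)$ and $\|W'e\|=\|e\|$. The same is true with $\|(W')^*e\|=\|e\|$ as the last condition.
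\end{lemma}

\begin{proof}
Put $D=I-W^*W\geq0$. If $\langle De,e\rangle=0$, take $W'=W$. Otherwise let $d=\langle De,e\rangle^{-1/2}De$. The Cauchy--Schwarz inequality for $D$ gives
\begin{equation}\label{eq CS}
|\langle y,d\rangle|^2\leq\langle Dy,y\rangle=\|y\|^2-\|Wy\|^2\qquad(y\in H),
\end{equation}
with equality for $y=e$. Choose orthonormal vectors $u_1,\ldots,u_{m+1}$ orthogonal to the range of $W$. For $w$ in the closed unit ball of $\C^{m+1}$ define
$$W(w)y=Wy+\langle y,d\rangle\sum_{i=1}^{m+1}w_iu_i.$$
Then $\|W(w)y\|^2=\|Wy\|^2+|w|^2|\langle y,d\rangle|^2$. By \eqref{eq CS}, each $W(w)$ is a contraction of finite rank which extends $W$, and $\|W(w)e\|=\|e\|$ when $|w|=1$. By $(1)$ and Lemma \ref{l ball}, there is $w$ with $|w|=1$ and $\Phi(W(w))=\Phi(W)$. This proves the first assertion.\smallskip

For the second, apply the same construction to $W^*$, and call the resulting family $V(w)$. The operators $V(\overline w)^*$ depend complex-affinely on $w$. They are contractions of finite rank which extend $W$, and $V(0)^*=W$. We conclude as before, by $(1)$ and Lemma \ref{l ball}.
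\end{proof}

\begin{proof}[Proof of Theorem \ref{t weak}]
Start with $W_0=0$, and apply the two parts of Lemma \ref{l step} alternately. We obtain contractions $W_k$ of finite rank, each extending the previous one, such that
$$\Phi(W_k)=\Phi(0),\qquad\|W_{2k-1}e_k\|=1,\qquad\|W_{2k}^*e_k\|=1\qquad(k\geq1).$$
For each $i$, the sequences $(W_ke_i)_k$ and $(W_k^*e_i)_k$ are eventually constant, with values of norm one. Hence there is a contraction $U$ such that $W_k\to U$ and $W_k^*\to U^*$ strongly, and $\|Ue_i\|=\|U^*e_i\|=1$ for all $i$. These equalities give $U^*Ue_i=UU^*e_i=e_i$, so $U$ is unitary. By $(2)$ we have $\Phi(U)=\Phi(0)$, and $\theta=C_U$ is the required automorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bruckner} A.M. Bruckner, \emph{Differentiation of real functions}, Lecture Notes in Math. 659, Springer, Berlin, 1978.

\bibitem{CM} F. Cabello S\'anchez, L. Moln\'ar, Reflexivity of the isometry group of some classical spaces, \emph{Rev. Mat. Iberoamericana} \textbf{18} (2002), 409--430.

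\bibitem{Chirka} E.M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem{Ellis} A.J. Ellis, Real characterizations of function algebras amongst function spaces, \emph{Bull. London Math. Soc.} \textbf{22} (1990), 381--385.

\bibitem{Eymard} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} \textbf{92} (1964), 181--236.

\bibitem{Gyory} M. Gy\H{o}ry, 2-local isometries of $C_0(X)$, \emph{Acta Sci. Math. (Szeged)} \textbf{67} (2001), 735--746.

\bibitem{HMOT} O. Hatori, T. Miura, H. Oka, H. Takagi, 2-local isometries and 2-local automorphisms on uniform algebras, \emph{Int. Math. Forum} \textbf{2} (2007), 2491--2502.

\bibitem{JR} K. Jarosz, T.S.S.R.K. Rao, Local isometries of function spaces, \emph{Math. Z.} \textbf{243} (2003), 449--469.

\bibitem{Kaniuth} E. Kaniuth, \emph{A course in commutative Banach algebras}, Graduate Texts in Math. 246, Springer, New York, 2009.

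\bibitem{Larson} D.R. Larson, Reflexivity, algebraic reflexivity and linear interpolation, \emph{Amer. J. Math.} \textbf{110} (1988), 283--299.

\bibitem{LPWW} L. Li, A.M. Peralta, L. Wang, Y.-S. Wang, Weak-2-local isometries on uniform algebras and Lipschitz algebras, \emph{Publ. Mat.} \textbf{63} (2019), 241--264.

\bibitem{Rig} \emph{Local and 2-local rigidity on C$^*$-algebras}, preprint, 2026, arXiv:2612.09527.

\bibitem{Miura} T. Miura, Real-linear isometries between function algebras, \emph{Cent. Eur. J. Math.} \textbf{9} (2011), 778--788.

\bibitem{Molnar} L. Moln\'ar, On 2-local $^*$-automorphisms and 2-local isometries of $B(H)$, \emph{J. Math. Anal. Appl.} \textbf{479} (2019), 569--580.

\bibitem{MZ} L. Moln\'ar, B. Zalar, Reflexivity of the group of surjective isometries on some Banach spaces, \emph{Proc. Edinburgh Math. Soc.} \textbf{42} (1999), 17--36.

\bibitem{Mori} M. Mori, On 2-local nonlinear surjective isometries on normed spaces and C$^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 2477--2485; arXiv:1907.02172.

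\bibitem{Oi} S. Oi, A spherical version of the Kowalski--S{\l}odkowski theorem and its applications, \emph{J. Aust. Math. Soc.} \textbf{111} (2021), 386--411; arXiv:1903.11424.

\bibitem{Semrl} P. \v{S}emrl, Local automorphisms and derivations on $B(H)$, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2677--2680.

\end{thebibliography}

\end{document}
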